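\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\SL}{\mathrm{SL}_2}
\newcommand{\PSL}{\mathrm{PSL}_2}
\newcommand{\PG}{\mathrm{P}\Gamma}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title[Teichm\"uller curves with complementary series]{A short proof of complementary series for explicit Teichm\"uller curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

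\begin{abstract}
Matheus and Weitze-Schmith\"usen exhibited square-tiled surfaces $Z_k$, $k\geq 3$, whose Teichm\"uller curves have complementary series and spectral gap tending to zero. We give a short proof of their theorem, for the same surfaces and the same groups. The spectral estimate comes from one test function, and the Veech group is controlled by cutting the surface into $2\times 2$ blocks. The argument works for all $k\geq 1$ and bounds the gap by $0.61/k^2$.
\end{abstract}

\maketitle

\section{Introduction}

The group $\SL(\RR)$ acts on the moduli space $\mathcal{H}_g$ of Abelian differentials of genus $g$ and area one, and its diagonal subgroup gives the Teichm\"uller flow. Each invariant probability measure $\mu$ yields a unitary representation on $L^2(\mu)$. By Ratner's work~\cite{Rt}, the rate of mixing of the flow is governed by the \emph{spectral gap} of this representation, which measures how close its complementary series components come to the trivial representation. Avila, Gou\"ezel and Yoccoz~\cite{AGY} proved that the gap is positive for the Masur--Veech measures. Avila and Gou\"ezel~\cite{AG} then proved this for every affine invariant measure.

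The gap has no positive lower bound independent of $\mu$. Counterexamples are found among the closed orbits $\SL(\RR)/\Gamma$, where $\Gamma$ is the Veech group of an \emph{origami} (a square-tiled surface). Indeed, Selberg~\cite{Sel} used cyclic covers to produce subgroups of $\SL(\ZZ)$ with arbitrarily small first eigenvalue. Ellenberg and McReynolds~\cite{EM} realised as a Veech group every finite index subgroup of the level two congruence group that contains $-I$. Avila, Matheus and Yoccoz observed that these two ingredients can be combined; see \cite[Section~10]{FM}.

Explicit examples are due to Matheus and Weitze-Schmith\"usen~\cite{MW}; see also the account in \cite[Section~3]{Ma}. They define groups $\pm\Gamma_6(2k)$ and origamis $Z_k$, recalled in Definitions~\ref{d.group} and~\ref{d.origami} below. They bound the first eigenvalue with Buser's inequality. To control the Veech group, they follow affine maps through the cylinder diagrams of a tower $Z_k\to Y\to X\to \RR^2/2\ZZ^2$, compare the result with the cosets of an auxiliary group, and prove a descent criterion on the universal cover.

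In this note we give a direct proof of their main theorem, in the following form.

\begin{theorem}\label{t.main}
Let $k\geq 1$.
\begin{enumerate}
\item[i)] If the Veech group $\Gamma$ of an origami lies in $\pm\Gamma_6(2k)$, then its Teichm\"uller curve has complementary series, and its spectral gap satisfies
\[
\sigma(\Gamma)\leq\frac{\pi}{3\sqrt3\,k^2}<\frac1k .
\]
\item[ii)] The origami $Z_k$ has $192k$ squares and genus $48k+3$, and its Veech group lies in $\pm\Gamma_6(2k)$. Hence its Teichm\"uller curve $\mathcal{C}_{2k}$ has complementary series, and the spectral gaps of Teichm\"uller curves have no uniform positive lower bound.
\end{enumerate}
\end{theorem}

Theorem~1.1 of \cite{MW} is this statement for $k\geq3$ with the bound $1/k$. (The computation in the arXiv version of \cite{MW} arrives at $\sqrt3/k$.) We take the definitions from \cite{MW}, but use none of its results.

Our proof has three steps. First, the conformal map from an ideal triangle to an equilateral one supplies a test function whose Rayleigh quotient can be computed exactly. Second, $Y$ is a union of $2\times2$ blocks indexed by the cosets of $\pm\Gamma_6(2k)$, and in block coordinates the relevant affine maps are given by one-line formulas. Third, $Z_k$ has exactly one simple zero, so its deck involution over $Y$ commutes with every affine map. This settles the descent.

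Several of the ideas have a history. Obtaining small eigenvalues from characters close to the trivial one goes back to Selberg~\cite{Sel} and Randol~\cite{Ra}; see also Phillips and Sarnak~\cite{PS}. Conformal invariance of the Dirichlet integral was used to bound eigenvalues by Hersch~\cite{He} and, for Fuchsian groups, by Zograf~\cite{Zo}. The conformal map is a classical Schwarz triangle map, studied for instance in~\cite{BBW}. The surface $Y$ is an instance of M\"oller's construction~\cite{Mo}, whose gluings and Veech groups were computed by Nisbach~\cite{Ni}. Proposition~\ref{p.affine} is a coordinate form of the point-pushing action used in \cite{EM} and \cite{MW}. The use of branch points to cut down a Veech group comes from \cite{Sc}, \cite{EM} and \cite{MW}.

Section~\ref{s.gap} contains the spectral estimate. Section~\ref{s.blocks} describes the blocks and the affine maps of $Y$. Section~\ref{s.proof} proves Theorem~\ref{t.main}.

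\medskip
\noindent\textbf{Notation.} We write $\Gamma_n$ for the principal congruence subgroup of level $n$, and $\PG$ for the image in $\PSL(\RR)$ of a group $\Gamma\subset\SL(\RR)$. Affine homeomorphisms preserve orientation, and the Veech group is the group of their derivatives. A \emph{translation} is an affine homeomorphism with derivative $I$. A translation of a connected surface that fixes a regular point is the identity.

\medskip
\noindent\textbf{Background.} We use two standard results.
\begin{enumerate}
\item[(B1)] The Veech group of an origami is commensurable with $\SL(\ZZ)$ \cite{GJ}.
\item[(B2)] For $\Gamma$ of finite index in $\SL(\ZZ)$, let $\lambda(\Gamma)$ be the infimum of $\int|\nabla\varphi|^2/\int|\varphi|^2$ over the nonzero smooth functions $\varphi\in L^2(\HH/\Gamma)$ of mean zero. If $\lambda(\Gamma)<1/4$, then $\lambda(\Gamma)$ is the first positive eigenvalue of the Laplacian, $L^2(\SL(\RR)/\Gamma)$ contains a complementary series representation, and the spectral gap is $\sigma(\Gamma)=1-\sqrt{1-4\lambda(\Gamma)}$; see \cite{Iw,Rt}.
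\end{enumerate}

\section{Complementary series for the groups $\PG_6(2k)$}\label{s.gap}

\subsection{The group $\PG_6(2k)$}

The group $\Gamma_2$ is generated by $-I$, $x=\sm1201$ and $y=\sm1021$, and $\PG_2$ is free on $x,y$. Its subgroup $\PG_6$ is normal, with quotient $\PSL(\ZZ/3\ZZ)$ of order $12$. The definition in \cite{MW} uses the following free basis of $\PG_6$:\footnote{To confirm that this is a basis, apply Schreier's method to the transversal $A_1,\dots,A_{12}$ of Section~\ref{ss.origamis}, using \eqref{e.cosets}. It gives the basis $L_1$, $L_2$, $L_3$, $L_4L_6L_5$, $(L_6L_5)^{-1}$, $L_5^{-1}$, $B$, $F^{-1}$, $L_1C^{-1}$, $AL_1^{-1}$, $E^{-1}$, $GL_4L_6L_5$, $D$.}
\begin{gather*}
A=yxyx,\quad B=xyxy,\quad C=yxy^{-2}x,\quad D=yxy^{-1}x^{-1}yx^{-1}y,\\
E=yx^{-1}y^{-1}x^{-1}y,\quad F=xy^{-2}xy,\quad G=yx^{-1}yx^{-1}y^{-1}xy,\\
L_1=x^3,\quad L_2=y^{-1}x^3y,\quad L_3=yx^3y^{-1},\quad L_4=y^{-1}x^{-1}yx^3y^{-1}xy,\\
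L_5=y^{-3},\quad L_6=y^{-1}(x^{-1}y)^3y .
\end{gather*}

\begin{definition}\label{d.group}
Let $m\colon\PG_6\to\ZZ$ be the homomorphism that sends $A,C,D,E$ to $1$ and the other nine generators to $0$. Put $\PG_6(2k)=m^{-1}(2k\ZZ)$, a subgroup of index $24k$ in $\PG_2$. Its preimage in $\SL(\ZZ)$ is $\pm\Gamma_6(2k)$.
\end{definition}

Only $A$ and $B$ will matter. Let $N$ be the normal closure of $x^3$, $y^3$ and $(x^{-1}y)^3$ in $\PG_2$.

\begin{lemma}\label{l.words}
Every $g\in\PG_6$ is congruent modulo $N$ to a word in $A$ and $B$ in which $A$ has exponent sum $m(g)$.
\end{lemma}

\begin{proof}
It suffices to treat the generators. Each $L_i$ lies in $N$. The relation $y^{-2}\equiv y$ gives $C\equiv A$ and $F\equiv B$. The relation $yx^{-1}y\equiv xy^{-1}x$ gives $D\equiv C$ and $G\equiv F$. Together with $x^2\equiv x^{-1}$, it also gives
\[
AB\equiv yx\,(yx^{-1}y)\,xy\equiv yx^2y^{-1}x^2y\equiv E.\qedhere
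\]
\end{proof}

\subsection{An upper bound for the first eigenvalue}

Let $\Delta\subset\HH$ be the ideal triangle with vertices $\infty,0,1$. Let $r_1,r_2,r_3$ be the reflections in its sides $(\infty,0)$, $(0,1)$, $(1,\infty)$, so that $x=r_3r_1$ and $y=r_2r_1$. The images of $\Delta$ under the group generated by the $r_i$ tile $\HH$.

\begin{lemma}\label{l.Phi}
There is a holomorphic function $\Phi\colon\HH\to\CC$ that maps the interior of each tile conformally onto an equilateral triangle of side $1$ and satisfies
\[
\re\Phi(gz)=\re\Phi(z)+3m(g)\qquad(g\in\PG_6,\ z\in\HH).
\]
\end{lemma}

\begin{proof}
Put $\zeta=e^{2\pi i/3}$. Let $\Phi$ be the Riemann map from $\Delta$ to the triangle with vertices $0,-\zeta,1$, taken in this order. Extend it by Schwarz reflection. There is no obstruction, because the tiling has no vertex in $\HH$ and its dual graph is a tree. The map $\Phi$ intertwines $r_1,r_2,r_3$ with the Euclidean reflections
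\[
w\mapsto\zeta^2\bar w,\qquad w\mapsto 1+\zeta(\bar w-1),\qquad w\mapsto\bar w.
\]
Therefore
\[
\Phi(xz)=\zeta\,\Phi(z),\qquad \Phi(yz)=\zeta^2\,\Phi(z)+1-\zeta .
\]
Thus $x$, $y$ and $x^{-1}y$ act on the values of $\Phi$ by rotations of order three, and $N$ acts trivially. Moreover
\[
\Phi(Az)=\Phi(z)+2(1-\zeta),\qquad \Phi(Bz)=\Phi(z)+2(\zeta-\zeta^2).
\]
These two shifts have real parts $3$ and $0$. Now apply Lemma~\ref{l.words}.
\end{proof}

\begin{proposition}\label{p.gap}
If $\Gamma$ has finite index in $\pm\Gamma_6(2k)$, then
\[
\lambda(\Gamma)\leq\frac{\pi}{12\sqrt3\,k^2}<\frac14 .
\]
\end{proposition}

\begin{proof}
Put $\varphi=\exp\bigl(\frac{\pi i}{3k}\re\Phi\bigr)$. By Lemma~\ref{l.Phi}, $\varphi(gz)=e^{\pi i\,m(g)/k}\varphi(z)$ for $g\in\PG_6$. So $\varphi$ is a function on $\HH/\PG_6(2k)$. The element $A$ induces an isometry of this surface that multiplies $\varphi$ by $e^{\pi i/k}\neq1$. Hence $\varphi$ has mean zero, and so does its lift to the finite cover $\HH/\Gamma$.

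This cover consists of finitely many tiles. On each tile $\int|\varphi|^2=\pi$, since $|\varphi|=1$. The Dirichlet integral is conformally invariant, so we may compute it on the Euclidean triangle, which has area $\sqrt3/4$. There the function is $\exp(\frac{\pi i}{3k}\re w)$, whose gradient has constant length $\pi/(3k)$. Consequently
\[
\lambda(\Gamma)\leq\frac1\pi\Bigl(\frac{\pi}{3k}\Bigr)^2\frac{\sqrt3}{4}=\frac{\pi}{12\sqrt3\,k^2}.\qedhere
\]
\end{proof}

\section{Square-tiled surfaces built on the cosets of $\PG_6(2k)$}\label{s.blocks}

\subsection{The origamis $Y$ and $Z_k$}\label{ss.origamis}

We number the elements of $\PG_2/\PG_6$ as in \cite{MW}. The matrices below are taken modulo $3$ and up to sign.
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{ll@{\qquad\quad}ll}
A_1=1 & \sm1001 & A_7=yx^{-1} & \sm1120\\
A_2=x & \sm1201 & A_8=y^{-1}x^{-1} & \sm1112\\
A_3=x^2 & \sm1101 & A_9=yx & \sm1222\\
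A_4=y^{-1}x & \sm1210 & A_{10}=y^{-1}x^{-1}y & \sm0122\\
A_5=y^{-1} & \sm1011 & A_{11}=yxy^{-1} & \sm0121\\
A_6=y & \sm1021 & A_{12}=yxy^{-1}x^{-1} & \sm0120
\end{array}
\]
Right multiplication by $x$ and by $y$ permutes the indices as follows:
\begin{equation}\label{e.cosets}
\begin{aligned}
x&:\ (1\ 2\ 3)(4\ 8\ 5)(6\ 9\ 7)(10\ 12\ 11),\\
y&:\ (1\ 6\ 5)(2\ 8\ 10)(3\ 11\ 9)(4\ 7\ 12).
\end{aligned}
\end{equation}
Put $\varepsilon(A_5)=\varepsilon(A_7)=1$ and $\varepsilon(A_4)=\varepsilon(A_6)=-1$, and let $\varepsilon$ vanish on the other eight elements.

\begin{definition}\label{d.origami}
The origami $Y$ has $96k$ unit squares $(a,h,j)$, where $a\in\PG_2/\PG_6$, $h\in\{1,2,3,4\}$ and $j\in\ZZ/2k\ZZ$. They are glued according to the table\footnote{In \cite{MW} the eight edges across which $j$ changes are marked in a figure. They can also be read from the permutations listed there for $Z_3$, in which the square $(A_i,h,j)$, $1\le j\le 6$, on sheet $l\in\{1,2\}$ has number $48(i-1)+12(h-1)+2(j-1)+l$.}
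\[
\begin{array}{c|c|c}
\text{square}&\text{right neighbour}&\text{upper neighbour}\\ \hline
(a,1,j)&(a,2,j+\varepsilon(a))&(ay,3,j)\\
(a,2,j)&(ay^{-1},1,j)&(ay^{-1},4,j)\\
(a,3,j)&(a,4,j-\varepsilon(a))&(ax^{-1},1,j)\\
(a,4,j)&(ay,3,j)&(ax,2,j)
\end{array}
\]
The origami $Z_k$ consists of two copies of $Y$, slit and reglued crosswise along three edges: the top of $(A_5,1,1)$, the right side of $(A_1,3,1)$, and the top of $(A_2,3,0)$.
\end{definition}

\subsection{The block decomposition of $Y$}

Let $\Omega=\PG_2/\PG_6\times\ZZ/2k\ZZ$. Since $\PG_2$ is free, the formulas
\[
(a,j)*x=(ay,\,j-\varepsilon(a)),\qquad (a,j)*y=(ax^{-1}y,\,j)
\]
define a right action of $\PG_2$, and hence of $\Gamma_2$, on $\Omega$. Write $i_j$ for $(A_i,j)$. By \eqref{e.cosets}, this action has the following cycles, with $j$ ranging over $\ZZ/2k\ZZ$:
\begin{equation}\label{e.cycles}
\begin{aligned}
x&:\ (1_j\ 6_j\ 5_{j+1})(2_j\ 8_j\ 10_j)(3_j\ 11_j\ 9_j)(4_j\ 7_{j+1}\ 12_j),\\
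y&:\ (1_j\ 11_j\ 4_j)(2_j\ 6_j\ 12_j)(3_j\ 8_j\ 7_j)(5_j\ 10_j\ 9_j),\\
yx^{-1}&:\ (1_j\ 3_j\ 2_j)(4_j\ 5_{j+1}\ 8_{j+1})(6_j\ 7_{j+1}\ 9_{j+1})(10_j\ 11_j\ 12_j).
\end{aligned}
\end{equation}

\begin{lemma}\label{l.stab}
The action of $\PG_2$ on $\Omega$ is transitive, and the stabiliser of $o:=1_1$ is $\PG_6(2k)$.
\end{lemma}

\begin{proof}
All cycles in \eqref{e.cycles} have length three, and $yx^{-1}$ is conjugate to $x^{-1}y$. So $N$ acts trivially. Following the words $A=yxyx$ and $B=xyxy$ letter by letter gives
\[
1_j\to 11_j\to 9_j\to 5_j\to 1_{j-1}
\qquad\text{and}\qquad
1_j\to 6_j\to 12_j\to 4_j\to 1_j .
\]
By Lemma~\ref{l.words}, $1_j*g=1_{j-m(g)}$ for all $g\in\PG_6$. Thus the orbit of $o$ contains every $1_j$, and by \eqref{e.cycles} it is all of $\Omega$. The stabiliser of $o$ therefore has index $24k$. It contains $\PG_6(2k)$, which has the same index.
\end{proof}

For $\omega=(a,j)\in\Omega$, the four squares in Figure~\ref{f.block} form a $2\times2$ block of $Y$, and every square belongs to exactly one block. We give the points of this block coordinates $(\omega,s,t)$ with $s,t\in[-1,1]$. The right and upper neighbours of the four squares, read from Definition~\ref{d.origami}, show that the blocks are glued by
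\begin{equation}\label{e.glue}
\begin{aligned}
(\omega,1,t)&=(\omega*x^{\pm1},-1,t)&&\text{for }\pm t\geq0,\\
(\omega,s,1)&=(\omega*y^{\pm1},s,-1)&&\text{for }\pm s\geq0.
\end{aligned}
\end{equation}
In particular $Y$ is connected, by Lemma~\ref{l.stab}.

\begin{figure}[ht]
\centering
\setlength{\unitlength}{2.5cm}
\begin{picture}(3.4,2.4)(-1.5,-1.05)
\put(-1,0){\framebox(1,1){$(ay^{-1},4,j)$}}
\put(0,0){\framebox(1,1){$(a,3,j)$}}
\put(-1,-1){\framebox(1,1){$(a,2,j)$}}
\put(0,-1){\framebox(1,1){$(ay^{-1},1,j)$}}
\put(1.1,.47){$\omega*x$}
\put(1.1,-.53){$\omega*x^{-1}$}
\put(.33,1.09){$\omega*y$}
\put(-.77,1.09){$\omega*y^{-1}$}
\put(0,0){\circle*{.06}}\put(.05,.06){$R_\omega$}
\put(1,0){\circle*{.06}}\put(1.07,-.04){$S_\omega$}
\put(0,1){\circle*{.06}}\put(-.08,1.09){$P_\omega$}
\put(1,1){\circle*{.06}}\put(1.04,1.06){$Q_\omega$}
\end{picture}
\caption{The block $\omega=(a,j)$ and its neighbouring blocks.}\label{f.block}
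\end{figure}

The vertices of $Y$ are the regular points $R_\omega=(\omega,0,0)$ and the points $S_\omega=(\omega,1,0)$, $P_\omega=(\omega,0,1)$, $Q_\omega=(\omega,1,1)$. We walk around the latter using \eqref{e.glue}. Each equality below corresponds to a turn by the angle $\pi$:
\begin{align*}
(\omega,1,0)&=(\omega*x,-1,0)=(\omega*x^2,1,0),\\
(\omega,0,1)&=(\omega*y,0,-1)=(\omega*y^2,0,1),\\
(\omega,1,1)&=(\omega*yx^{-1},-1,-1)=(\omega*(yx^{-1})^2,1,1).
\end{align*}
All cycles in \eqref{e.cycles} have length three. Hence the points $S_\omega$, $P_\omega$ and $Q_\omega$ correspond bijectively to the cycles of $x$, $y$ and $yx^{-1}$ respectively, each has cone angle $6\pi$, and
\begin{equation}\label{e.opposite}
(\omega,-1,0)=S_\omega,\qquad(\omega,0,-1)=P_\omega,\qquad(\omega,-1,-1)=Q_\omega .
\end{equation}
So $Y$ has $24k$ double zeros and genus $24k+1$.

\subsection{The action of $\Gamma_2$ on $Y$}

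\begin{proposition}\label{p.affine}
For every $M\in\Gamma_2$ there is an affine homeomorphism $f_M$ of $Y$ with derivative $M$ that fixes every cone point and satisfies $f_M(R_\omega)=R_{\omega*M^{-1}}$ for all $\omega\in\Omega$.
\end{proposition}

\begin{proof}
These properties are compatible with products and inverses, so it suffices to treat $x$, $y$ and $-I$.

The upper halves of the blocks form horizontal cylinders. On them we let $s$ range over $\RR$, with $(\omega,s+2,t)=(\omega*x,s,t)$. We do the same for the lower halves, where $(\omega,s+2,t)=(\omega*x^{-1},s,t)$. The formula
\[
f_x(\omega,s,t)=(\omega*x^{-1},\,s+2t,\,t)
\]
defines an affine homeomorphism of each of these cylinders, with derivative $x$. On the lines $t=\pm1$ it is the identity. On a segment $t=0$, $|s|\leq1$, the definitions from above and from below both give $(\omega*x^{-1},s,0)$. So $f_x$ is an affine homeomorphism of $Y$. It fixes $P_\omega$ and $Q_\omega$, sends $S_\omega$ to $S_{\omega*x^{-1}}=S_\omega$, and sends $R_\omega$ to $R_{\omega*x^{-1}}$.

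The rules \eqref{e.glue} are symmetric under exchanging $s$ with $t$ and $x$ with $y$. The same argument therefore applies to $f_y(\omega,s,t)=(\omega*y^{-1},s,t+2s)$.

Finally, $f_{-I}(\omega,s,t)=(\omega,-s,-t)$ respects \eqref{e.glue}. It fixes each $R_\omega$, and it fixes the cone points by \eqref{e.opposite}.
\end{proof}

\section{Proof of Theorem~\ref{t.main}}\label{s.proof}

\begin{proof}[Proof of part i)]
By (B1), $\Gamma$ has finite index in $\pm\Gamma_6(2k)$. By Proposition~\ref{p.gap} and (B2), there is complementary series, and
\[
\sigma(\Gamma)=1-\sqrt{1-4\lambda(\Gamma)}\leq4\lambda(\Gamma)\leq\frac{\pi}{3\sqrt3\,k^2}<\frac{0.61}{k^2}<\frac1k.\qedhere
\]
\end{proof}

\begin{proof}[Proof of part ii)]
By Figure~\ref{f.block}, the three slits of Definition~\ref{d.origami} run from $R_o$ to $S_o$, from $S_o$ to $Q_o$, and from $P_{2_0}$ to $Q_{2_0}$. By \eqref{e.cycles} we have $Q_{2_0}=Q_{1_0}\neq Q_{1_1}=Q_o$. The double cover $Z_k\to Y$ is branched at those vertices that are endpoints of an odd number of slits, namely
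\[
R_o,\qquad P_{2_0},\qquad Q_{2_0},\qquad Q_o .
\]
Hence $Z_k$ is connected, has $192k$ squares, and has genus $48k+3$ by the Riemann--Hurwitz formula. The point $\tilde R$ above $R_o$ is its only point of cone angle $4\pi$, since all other angles are $2\pi$, $6\pi$ or $12\pi$.

Let $f$ be an affine homeomorphism of $Z_k$ with derivative $M$. We show that $M\in\pm\Gamma_6(2k)$.

\smallskip
\emph{Step 1: $f$ descends to $Y$.}
A translation that fixes $\tilde R$ permutes the two horizontal rays leaving $\tilde R$ to the right, and it is the identity if it preserves them. So the deck involution $\tau$ is the only nontrivial translation that fixes $\tilde R$. Since $f$ preserves cone angles, it fixes $\tilde R$, and therefore $f\tau f^{-1}=\tau$. Thus $f$ induces an affine homeomorphism $\bar f$ of $Y$ with derivative $M$, which permutes the branch points and fixes $R_o$.

\smallskip
\emph{Step 2: $M\in\Gamma_2$.}
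The holonomy vectors of the saddle connections of $Y$ lie in $\ZZ^2$ and include $(1,0)$ and $(0,1)$. They are permuted by $M$, so $M\in\SL(\ZZ)$. Define $p\colon Y\to\RR^2/2\ZZ^2$ by $p(\omega,s,t)=(s,t)$. The maps $p\circ\bar f$ and $M\circ p$ have the same derivative and agree at $R_o$, so they are equal. The numbers of branch points above $(1,0)$, $(0,1)$ and $(1,1)$ are $0$, $1$ and $2$. Hence $M$ fixes each of these three points, that is, $M\in\Gamma_2$. It also follows that $\bar f$ fixes $P_{2_0}$ and preserves $\{Q_{2_0},Q_o\}$.

\smallskip
\emph{Step 3: $\bar f=f_M$.}
By Proposition~\ref{p.affine}, the translation $u=f_M^{-1}\circ\bar f$ fixes $P_{2_0}$ and preserves $\{Q_{2_0},Q_o\}$. The $y$-cycle of $2_0$ is $(2_0\ 6_0\ 12_0)$. So the three horizontal unit edges leaving $P_{2_0}$ to the right end at $Q_{2_0}$, $Q_{6_0}$ and $Q_{12_0}$. By the last line of \eqref{e.cycles}, only the first of these points lies in $\{Q_{2_0},Q_o\}$. Thus $u$ fixes the first edge pointwise, and $u$ is the identity.

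\smallskip
We conclude that $R_o=\bar f(R_o)=f_M(R_o)=R_{o*M^{-1}}$. By Lemma~\ref{l.stab}, $M\in\pm\Gamma_6(2k)$. The remaining assertions follow from part i).
\end{proof}

The smallest example in \cite{MW} is $Z_3$, with $576$ squares. The case $k=1$ of Theorem~\ref{t.main} and Proposition~\ref{p.gap} gives a smaller one.

\begin{corollary}
The origami $Z_1$ has $192$ squares and genus $51$. Its Teichm\"uller curve has complementary series, with first eigenvalue less than $0.152$.
\end{corollary}

\end{document}
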